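\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{(2+1)-Dimensional Fermion Determinant in an Inhomogeneous Magnetic Field at Finite Temperature and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the non-relativistic and relativistic fermion determinants in an arbitrary smooth periodic magnetic field with those in the constant field $b>0$ of the same flux. The difference of the effective actions is given exactly by one spectral function, which does not depend on the mass, the temperature or the chemical potential. We prove that this function is non-negative: at fixed flux the Landau levels minimize all Riesz means of order three, and three is the lowest order for which this holds. For Dirac fermions it follows that the constant field is the unique global minimizer of the effective action when $|\mu|\le\tan(\pi/16)\Lambda$, where $\Lambda^2=m^2+2b+\pi^2T^2$. It is not a minimizer when $|\mu|\ge14\Lambda$. At $m=T=0$ we locate the boundary within a factor of two.
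\\[2mm] PACS number(s): 11.10.Wx, 11.10.Kk, 12.20.Ds
\\ Key words: fermion determinant, chemical potential, inhomogeneous magnetic field
\end{abstract}

\section{Introduction}

Charged fermions in 2+1 dimensions induce a Chern-Simons (CS) term, together with a non-local parity-even functional of the gauge field [1,2]. At finite temperature the CS coefficient seemed for some time to conflict with invariance under large gauge transformations. Exact calculations removed the conflict, first in 0+1 dimensions [3] and then in 2+1 dimensions [4,5], for backgrounds
\[ A_\tau=A_\tau(\tau),\qquad A_i=A_i({\bf x}). \tag{1} \]
For these backgrounds the parity-odd part depends on the magnetic field only through its flux. Feng, Yao, Zhao and Zang [6] included a chemical potential and also obtained the parity-even part, but they had to take the field constant. The constant field at finite density was studied in [7,8] as well. It shows de Haas-van Alphen oscillations, and it can have lower energy than zero field.

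Much less is known about the parity-even part when the field varies. At $\mu=0$ the determinant is bounded above by its zero-field value [9], a bound which does not see the flux. Fry [10] gave a lower bound for fields of one sign. Cangemi, D'Hoker and Dunne [11] derived the gradient expansion and solved a family of strip profiles at $T=\mu=0$. They asked whether an inhomogeneous field can minimize the energy at fixed flux. At finite density the answer can be expected to depend on the filling. On the sphere, for instance, the uniform saddle of large-$N$ QED$_3$ is unstable when excited Landau levels are partly filled [12]. On the square lattice, uniform flux was proved optimal at half filling by Lieb [13], and recently at quarter filling, with computer assistance, by Zhang [14]. We know of no comparison in the continuum that covers all field profiles at non-zero $\mu$.

We give such a comparison here. We start from a Ward identity which is not new: it is the one behind the universal conductivity of Dirac fermions in a random vector potential [15,16]. Sum rules have been used to bound Riesz means by Harrell and Stubbe [17]. The joint spectral distribution of two non-commuting operators, combined with a scalar inequality that is tight on the reference spectrum, appears in [14]. The new step is a sharp comparison with the Landau levels at third order. It is strong enough to control the complex Matsubara masses produced by a real chemical potential.

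In section 2 we prove this comparison, show that its order cannot be lowered, and apply it to the non-relativistic determinant. In section 3 we derive the exact relativistic formula and find regions where the constant field is, and is not, the minimizer. Section 4 contains some discussion.

\section{The non-relativistic case}

We absorb the charge into $A_\mu$ and consider the backgrounds (1). The field $B=\partial_1A_2-\partial_2A_1$ is smooth and periodic, with an integer number of flux quanta through the cell $Q$. Its mean is $b$, and we take $b>0$, the other sign following by reflection. The cell, the shape and the size of $B$ are arbitrary, and $B$ may change sign. We write $\Delta=2b$ and $T=1/\beta$. All actions are per unit area of the infinite plane.

Let $\Pi_j=-i\partial_j-A_j$. For a Bloch momentum $k=k_1+ik_2$ define, on $Q$ with magnetic periodic boundary conditions,
\[ D=\Pi_1+i\Pi_2+k,\qquad H_-=D^\dagger D,\qquad H_+=DD^\dagger . \tag{2} \]
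Then $H_\pm=(\Pi+{\bf k})^2\pm B$, and $H_\pm/2m$ are the two spin components of the Pauli Hamiltonian with $g=2$. Let $\langle X\rangle$ be the average of $|Q|^{-1}\Tr X$ over the Brillouin zone, which is the trace per unit area. The densities of states are defined by $\langle g(H_\pm)\rangle=\int g\,d\rho_\pm$.

The non-zero spectra of $H_\pm$ coincide, and the index of $D$ is the number of flux quanta [18,19]. Hence
\[ \rho_-=\rho_++\frac b{2\pi}\,\delta(E),\qquad \rho_+^b=\frac b{2\pi}\sum_{n\ge1}\delta(E-n\Delta), \tag{3} \]
where the superscript $b$ refers to the constant field. We put $\rho=\rho_++\rho_-$. The heat trace has the standard expansion [19]
\[ K(t)=\int e^{-tE}d\rho=\frac1{2\pi t}\Big[1+\frac{t^2}3\overline{B^2}+O(t^3)\Big], \tag{4} \]
the bar being a spatial mean. For the constant field it is $K_b(t)=(b/2\pi)\coth tb$.

As in [5,6], a gauge transformation replaces $A_\tau$ by its mean $a$, whose only effect is the shift $\mu\to\mu-ia$. We set $a=0$ in this section. The product over Matsubara frequencies gives
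\[ \Gamma[B]=-\sum_\pm\int\ln(1+u_\pm)\,d\rho_\pm,\qquad u_\pm(E)=e^{\beta(\mu_\pm-E/2m)} . \tag{5} \]
We allow $\mu_+\ne\mu_-$, so that the uniform spin field of [6] is included.

The measures $\rho_\pm$ cannot be computed for general $B$, but they obey an exact constraint. Define a measure $P$ on $x,y\ge0$ by
\[ \int g(x)h(y)\,dP=\langle g(H_-)h(H_+)\rangle . \tag{6} \]
It is positive, since its weights are squared overlaps of the eigenfunctions of $H_-$ and $H_+$. Its marginals are $\rho_-$ in $x$ and $\rho_+$ in $y$. Let
\[ M(t)=\int_0^te^{-(t-s)H_-}e^{-sH_+}ds . \]
We have $\partial_{\bar k}D^\dagger=1$, $\partial_{\bar k}H_+=D$ and $D^\dagger e^{-sH_+}=e^{-sH_-}D^\dagger$. Duhamel's formula therefore gives
\[ \partial_{\bar k}\big(D^\dagger e^{-tH_+}\big)=e^{-tH_+}-H_-M(t)=M'(t). \tag{7} \]
For $t>0$ these operators are smoothing, and we may take traces. Shifting $k$ by a reciprocal lattice vector is a gauge transformation, so $\Tr D^\dagger e^{-tH_+}$ is a smooth periodic function of $k$. Its derivative averages to zero, and $\langle M(t)\rangle$ is independent of $t$.

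To find its value, we use the Golden-Thompson and H\"older inequalities,
\[ \Tr e^{-(t-s)H_--sH_+}\le\Tr e^{-(t-s)H_-}e^{-sH_+}\le\max_\pm\Tr e^{-tH_\pm}. \]
Since $B$ is bounded, both ends behave as $|Q|/4\pi t$ for $t\to0$, uniformly in $s$ and $k$. Thus $\langle M(t)\rangle=1/4\pi$.

Write $g[x,y]=\int_0^1g(x+s(y-x))\,ds$ for the mean of $g$ between $x$ and $y$. We have shown that
\[ \int g[x,y]\,dP=\frac1{4\pi}\int_0^\infty g(E)\,dE \tag{8} \]
for $g=e^{-tE}$. A positive measure is determined by its Laplace transform, so (8) holds for every integrable $g$. This is the Ward identity of [15,16] in spectral form.

We now introduce the function which governs both determinants,
\[ S(\lambda)=\int(\lambda-E)_+^3\,d\rho_+-\frac b{2\pi}\sum_{n\ge1}(\lambda-n\Delta)_+^3 , \tag{9} \]
where $s_+=\max(s,0)$. It is the excess of the third Riesz mean over its Landau value. To find its sign, choose units in which $\Delta=1$, so that $b/2\pi=1/4\pi$. Fix $\lambda$ and put
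\[ f(E)=(\lambda-E)_+^3,\qquad U(x)=\sum_{n\ge1}nf(x+n). \]
The function $U$ is twice continuously differentiable and vanishes for large $x$. It satisfies
\[ U(x+1)-2U(x)+U(x-1)=f(x),\qquad U(0)-U(1)=\sum_{n\ge1}f(n). \tag{10} \]
Moreover $U''(x)=6\sum_{n\ge1}n(\lambda-n-x)_+$ is convex. Consider
\[ R(x,y)=\big\{U(y-1)-U(y)+U'(y)\big\}+\big\{U(x+1)-U(x)-U'(x)\big\}-U''[x,y]. \tag{11} \]
By (3) and (10), the two braces integrate against $P$ to
\[ \int f\,d\rho_++\frac1{4\pi}\big\{U(1)-U(0)-U'(0)\big\}. \]
By (8), the last term of (11) contributes $U'(0)/4\pi$. Using (10) once more, we obtain
\[ S(\lambda)=\int R(x,y)\,dP . \tag{12} \]

Let $\xi=y-x-1$, which vanishes for the constant field. Then
\[ U'(y)-U'(x)-U''[x,y]=\xi\,U''[x,y], \]
and the other four terms of (11) add up to
\[ -\int_x^{y-1}\big\{U'(s+1)-U'(s)\big\}ds=-\xi\int_0^1\!\!\int_0^1U''(x+\xi v+v')\,dv\,dv' . \]
Take independent random variables $W,W'$, uniform on $[-\frac12,\frac12]$, and denote the expectation by ${\sf E}$. With the convex function $\varphi(s)=U''(\frac{x+y}2+s)$ we have
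\[ R=\xi\,\big\{{\sf E}\,\varphi\big((1+\xi)W\big)-{\sf E}\,\varphi(\xi W+W')\big\}. \tag{13} \]
There are two cases.

(i) If $\xi>0$, then $\xi W+W'$ is a convex combination of $(1+\xi)W$ and $(1+\xi)W'$. The brace in (13) is therefore non-negative.

(ii) If $\xi<0$, then $|1+\xi|\le\ell$, where $\ell=\max(1,|\xi|)$. The function ${\sf E}\,\varphi(sW)$ is even and convex in $s$, so it does not decrease with $|s|$. By Jensen's inequality, adding an independent variable of mean zero cannot lower the expectation of $\varphi$. Hence
\[ {\sf E}\,\varphi((1+\xi)W)\le{\sf E}\,\varphi(\ell W)\le{\sf E}\,\varphi(\xi W+W'), \]
and the brace is non-positive.

In both cases $R\ge0$. We conclude that {\it for every field with mean $b$,}
\[ S(\lambda)\ge0\qquad\mbox{\it for all }\lambda\ge0 . \tag{14} \]

For a smooth, rapidly decreasing $g$, Taylor's formula reads $g(E)=\frac16\int_0^\infty(\lambda-E)_+^3g''''(\lambda)\,d\lambda$. Together with (3) it gives
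\[ \int g\,d\rho_\pm-\int g\,d\rho_\pm^b=\frac16\int_0^\infty S(\lambda)\,g''''(\lambda)\,d\lambda . \tag{15} \]
So the constant field minimizes $\int g\,d\rho_\pm$ whenever $g''''\ge0$. In particular,
\[ K(t)-K_b(t)=\frac{t^4}3\int_0^\infty e^{-t\lambda}S(\lambda)\,d\lambda . \tag{16} \]
By (4), the left side is $t\,\overline{(B-b)^2}/6\pi+O(t^2)$. If $S$ vanished for all large $\lambda$, the right side would be $O(t^4)$. Therefore {\it the continuous function $S$ is strictly positive at arbitrarily large $\lambda$, unless $B$ is constant.}

Inserting (15) in (5), we find the exact result
\[ \Gamma[B]-\Gamma[b]=-\frac16\Big(\frac\beta{2m}\Big)^4\sum_\pm\int_0^\infty S(\lambda)\,\frac{u_\pm(1-4u_\pm+u_\pm^2)}{(1+u_\pm)^4}\,d\lambda , \tag{17} \]
where $u_\pm=u_\pm(\lambda)$. The pressure is $-T\Gamma$. If both fugacities $e^{\beta\mu_\pm}$ are at most $2-\sqrt3$, {\it every inhomogeneous field gives a strictly higher pressure than the constant field of the same flux.}

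To see that the order in (14) cannot be lowered, we use domains of the kind introduced by Condon [20]. Let $b=\alpha b_1+(1-\alpha)b_2$ with $0<\alpha<1$. Let $B_L(x_1)$ have period $L$ and equal $b_1$ and $b_2$ on alternating strips, joined by smooth monotone walls of unit width. We fix the strip widths so that the mean is $b$, and the period in $x_2$ so that the flux is an integer.

By the Feynman-Kac-It\^o formula [21], the diagonal of $e^{-tH_\pm}$ is $1/4\pi t$ times an average over Brownian loops of a phase multiplied by $\exp(\mp\int_0^tB\,ds)$. Inside a strip it differs from the constant-field value only through the loops that reach a wall. For fixed $t$ their probability tends to zero with the distance from the walls. The Laplace transforms therefore converge as $L\to\infty$, and
\[ \rho_\pm\to\alpha\rho_\pm^{b_1}+(1-\alpha)\rho_\pm^{b_2}. \tag{18} \]
The same formula and (16) give, uniformly in $L$,
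\[ \frac1{2\pi t}\le K(t)\le\frac{\cosh(t\max|B_L|)}{2\pi t}. \tag{19} \]
Hence $\rho([0,E])\le{\rm const}\,(1+E)$, and (18) may be integrated against any continuous function that is $O(E^{-2})$ at infinity.

Now let $0<\gamma<3$, and choose $\lambda$ with $\max(2,\gamma+1)<\lambda/b<4$. Only one Landau level of $H_+$ lies below $\lambda$, and the Riesz mean of order $\gamma$ is $\Phi(b)=(b/2\pi)(\lambda-2b)^\gamma$. Its second derivative is
\[ \Phi''(b)=\frac{2\gamma}\pi(\lambda-2b)^{\gamma-2}\big[(\gamma+1)b-\lambda\big]<0 . \]
By (18), wide domains with $b_1,b_2$ close to $b$ have a smaller Riesz mean. For $\gamma>3$, on the other hand, $(\lambda-E)_+^\gamma$ is a positive superposition of cubic Riesz functions. Thus {\it the constant field minimizes $\int(\lambda-E)_+^\gamma d\rho_\pm$ at fixed flux for all $\lambda$ if and only if $\gamma\ge3$.}

\section{The relativistic case}

The Dirac Hamiltonian is
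\[ h=\begin{pmatrix}m&D^\dagger\\ D&-m\end{pmatrix}. \]
Each eigenvalue $E$ of $H_+$ gives a pair of levels $\pm\epsilon$, where $\epsilon(E)=\sqrt{E+m^2}$. In addition there are $b/2\pi$ unpaired levels at $m$ per unit area. Put
\[ \nu=\mu-ia,\qquad\omega_n=(2n+1)\pi T,\qquad\omega_*=\min_n|\omega_n+a| . \]
We assume $\omega_*>0$, which excludes only the holonomy that makes the fermions periodic. For $a=0$ we have $\omega_*=\pi T$.

A level $e$ contributes the factor $2\cosh\frac\beta2(e-\nu)$ to the determinant. Hence $\Gamma=\Gamma_{\rm odd}+\beta\Omega$, where
\[ \Gamma_{\rm odd}=\frac b{4\pi}\ln\frac{\cosh\frac\beta2(m+\nu)}{\cosh\frac\beta2(m-\nu)} \tag{20} \]
is the known odd part [5,6], up to conventions and a regulator-dependent CS term. It is the same for all fields with mean $b$. With the usual proper-time definition of the vacuum energy [2,10], the even part is
\[ \Omega[B]=\cE[B]-\int r\,d\rho,\qquad r(E)=\frac T2\sum_\pm\ln\big(1+e^{-\beta(\epsilon\pm\nu)}\big), \tag{21} \]
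\[ \cE[B]=\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-m^2t}\Big[K(t)-\frac1{2\pi t}\Big]. \tag{22} \]
It is finite, by (4) and because $K$ is decreasing.

We insert (16) in (22). Since $S\ge0$, the integrations can be exchanged, and
\[ \cE[B]-\cE[b]=\frac5{32}\int_0^\infty\frac{S(\lambda)\,d\lambda}{(\lambda+m^2)^{7/2}} . \tag{23} \]
We treat $r$ by (15). This is allowed at $m=0$ too, because $r''''=O(\lambda^{-7/2})$ and both terms of (9) are $O(\lambda^3)$ near zero. The result is $\Omega[B]-\Omega[b]=\frac13\int SF''''d\lambda$, with
\[ F=-\tfrac12\epsilon-r=-\tfrac T2\ln2(\cosh\beta\epsilon+\cosh\beta\nu). \]
The product formula for the hyperbolic cosine gives $\beta F''''=3\sum_n(\lambda+z_n)^{-4}$, where $z_n$ is defined below. We arrive at the exact formula
\[ \boxed{\ \Gamma[B]=\Gamma[b]+\sum_{n=-\infty}^\infty\int_0^\infty\frac{S(\lambda)\,d\lambda}{(\lambda+z_n)^4},\qquad z_n=m^2+(\omega_n+a+i\mu)^2 .\ } \tag{24} \]
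No $z_n$ lies in $(-\infty,0]$, so $\sum_n|\lambda+z_n|^{-4}\le{\rm const}\,(1+\lambda)^{-7/2}$. The sum thus converges absolutely, by (23). The first term of (24) is the renormalized form of the constant-field action of [6]. The shape of the field enters only through $S\ge0$.

At $\mu=0$ all the $z_n$ are positive, and the second term of (24) is positive. At real $\mu\ne0$ they are complex, and in a strong field they may even have negative real part. We show that each term of the sum still has non-negative real part, provided that
\[ |\mu|\le\tan\frac\pi{16}\,\sqrt{m^2+2b+\omega_*^2}\,. \tag{25} \]
Fix $n$ and put
\[ N^2=m^2+\Delta+(\omega_n+a)^2,\qquad w=\frac{|\omega_n+a|}N,\qquad\kappa=\frac{|\mu|}N . \]
Then $0<w<1$ and $\kappa\le\tan(\pi/16)<1/5$. Up to complex conjugation,
\[ \Delta+z_n=N^2(1-\kappa^2-2i\kappa w). \]
Its argument is $-\theta$, where $\tan\theta=2\kappa w/(1-\kappa^2)$, so that $0\le\theta\le2\arctan\kappa\le\pi/8$. For $\lambda>\Delta$ we have $|\arg(\lambda+z_n)|<\pi/8$, and hence ${\rm Re}\,(\lambda+z_n)^{-4}>0$. This part of the integral has strictly positive real part unless $B$ is constant.

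For $\lambda\le\Delta$ the sum in (9) is absent. Taylor's formula for $-\ln(E+z_n)$ about $E=\Delta$ then gives
\[ {\rm Re}\int_0^\Delta\frac{S(\lambda)\,d\lambda}{(\lambda+z_n)^4}=\int_{[0,\Delta]}J\Big(\frac{\Delta-E}{\Delta+z_n}\Big)d\rho_+ , \tag{26} \]
where
\[ J(\chi)=-\ln|1-\chi|-{\rm Re}\Big(\chi+\frac{\chi^2}2+\frac{\chi^3}3\Big). \]
Since $\Delta\le N^2(1-w^2)$, the argument of $J$ lies on the segment from $0$ to
\[ \chi_1=\frac{1-w^2}{1-\kappa^2-2i\kappa w}=s_1e^{i\theta},\qquad s_1=\frac{(1-w^2)\cos\theta}{1-\kappa^2}. \]
Along this segment
\[ \frac d{ds}J(se^{i\theta})=s^3\,\frac{\cos4\theta-s\cos3\theta}{|1-se^{i\theta}|^2}. \tag{27} \]
So $J$ starts from zero, and its derivative changes sign at most once, from positive to negative. It is enough to prove $J(\chi_1)\ge0$. Let $\sigma=\kappa^2/(1-\kappa^2)\le1/24$.

(i) Suppose $w\ge3\kappa/2$. We claim that (27) is non-negative up to $s_1$. This is equivalent to
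\[ \tan\theta\tan3\theta\le\frac{w^2-\kappa^2}{1-\kappa^2}. \tag{28} \]
The left side equals $3q+8q^2/(1-3q)$, where $q=\tan^2\theta<1/3$ is proportional to $w^2$. It is therefore convex in $w^2$, while the right side is affine, and we need only check the endpoints. At $w=1$ the left side is at most $\tan\frac\pi8\tan\frac{3\pi}8=1$, and the right side is $1$. At $w=3\kappa/2$ we have $q=9\sigma^2\le1/64$. The left side is then at most $\frac{191}{61}\cdot9\sigma^2\le1.18\,\sigma$, and the right side is $\frac54\sigma$.

(ii) Suppose $w<3\kappa/2$. Then
\[ |1-\chi_1|\le\frac{w^2+\kappa^2}{1-\kappa^2}\le\frac{13}{96},\qquad|\chi_1|\le\frac{25}{24}, \]
and so
\[ J(\chi_1)\ge\ln\frac{96}{13}-\sum_{j=1}^3\frac1j\Big(\frac{25}{24}\Big)^j>1.99-1.97>0 . \]

Hence (26) is non-negative. We have proved that {\it in the region (25), every non-constant field with mean $b$ satisfies}
\[ {\rm Re}\,\Gamma[B]>{\rm Re}\,\Gamma[b]. \tag{29} \]
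The determinant of [6] thus has the largest modulus among all these backgrounds of the same flux. For $a=0$, the constant field is the unique minimizer of the grand potential.

From now on we take $a=0$. Since $\Omega$ is even in $m$ and in $\mu$, we may take both non-negative. At zero temperature the region can be enlarged. There $r=\frac12(\mu-\epsilon)_+$. Let $\epsilon_1=\sqrt{m^2+\Delta}$ be the energy of the first excited Landau level, and let $\mu\le\epsilon_1$. The cubic Taylor polynomial of $\epsilon(E)$ about $E=\Delta$ is
\[ \epsilon_{(3)}(E)=\epsilon_1\Big(1-\frac v2-\frac{v^2}8-\frac{v^3}{16}\Big),\qquad v=\frac{\Delta-E}{\epsilon_1^2}. \]
The remainder is $\epsilon_{(3)}-\epsilon=\frac5{32}\int_E^\Delta(\lambda-E)^3(\lambda+m^2)^{-7/2}d\lambda$. Splitting (23) at $\lambda=\Delta$, we get
\[ \Omega[B]-\Omega[b]=\frac5{32}\int_\Delta^\infty\frac{S(\lambda)\,d\lambda}{(\lambda+m^2)^{7/2}}+\int_{[0,\Delta]}\big\{\epsilon_{(3)}-\max(\epsilon,\mu)\big\}d\rho_+ . \tag{30} \]
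On $[0,\Delta]$ the function $\epsilon_{(3)}$ is increasing and is at least $\epsilon$. Therefore {\it at $T=0$ the constant field is the unique minimizer whenever}
\[ \mu\le\mu_0=\epsilon_1\Big(1-\frac b{\epsilon_1^2}-\frac{b^2}{2\epsilon_1^4}-\frac{b^3}{2\epsilon_1^6}\Big). \tag{31} \]
Here $\mu_0=\epsilon_{(3)}(0)$, so $\mu_0>m$ and $\mu_0\ge\frac5{16}\epsilon_1$. The range (31) contains the whole mass gap. It also contains an interval above the gap, where the lowest Landau level has been filled.

It remains to show that a restriction on $\mu$ is necessary. We use the domains (18) with fields $\pm b'$, where $b'>b$. By (19) and the monotonicity of $K$, dominated convergence applies to (22). Since $\rho^{-b'}=\rho^{b'}$, we obtain $\Omega[B_L]\to\Omega[b']$. So the constant field is not a minimizer if $\Omega[b']<\Omega[b]$ for some $b'>b$.

Let $\eta=2r(0)\ge\mu-m$, and let $p=\frac1{2\pi}\int_0^\infty r\,dE$ be the zero-field pressure. As $r$ is non-negative and decreasing, (3) gives
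\[ \frac{b\eta}{4\pi}\le\int r\,d\rho^b\le\frac{b\eta}{4\pi}+p , \]
and likewise for $b'$. Since $\cE[b]\ge0$, it follows that
\[ 4\pi\big(\Omega[b']-\Omega[b]\big)\le4\pi\cE[b']-(b'-b)\eta+4\pi p . \tag{32} \]
From (22) we have the two bounds
\[ 4\pi\cE[b']\le c\,(2b')^{3/2},\qquad4\pi\cE[b']\le\frac{b'^2}{6m}, \tag{33} \]
where $c=-\zeta(-\frac12)=0.20788\ldots$. The first is the value at $m=0$ [2], and the second follows from $s\coth s\le1+s^2/3$. {\it In each of the following three cases, wide domains have a lower grand potential than the constant field.}

(i) $\mu\ge14\Lambda$, where $\Lambda^2=m^2+2b+\pi^2T^2$. The pressure $p$ is largest at $m=0$. Using $\ln(1+e^s)\le s_++e^{-|s|}$, we find
\[ 4\pi p\le\tfrac13\mu^3+4\mu T^2+4T^3<0.336\,\mu^3 . \]
Choose $b'=\eta^2/18c^2$. We have $\eta\ge13\mu/14$ and $b\le\mu^2/392$, so $b'>b$. The other terms on the right of (32) add up to at most
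\[ -\eta\Big(\frac{\eta^2}{54c^2}-b\Big)<-0.340\,\mu^3 , \]
and the total is negative.

(ii) $T=0$, $m>0$ and $6b/m<\mu-m\le m$. Here $\eta=\mu-m$ and $4\pi p=\eta^2(m+\eta/3)$. With $b'=3m\eta>b$, the right side of (32) is at most
\[ \eta\big[b-\eta(3m-2\eta)/6\big]\le\eta\,(b-\eta m/6)<0 . \]

(iii) $T=m=0$ and $\mu>3c\sqrt{2b}$. For $2b'\ge\mu^2$ we have exactly $4\pi\Omega[b']=c(2b')^{3/2}-\mu b'$. This has the strict minimum $-\mu^3/54c^2<-0.428\mu^3$ at $b'=\mu^2/18c^2$, a point which exceeds both $b$ and $\mu^2/2$. The case $2b\ge\mu^2$ is thus settled.

For $2b<\mu^2$, summing over the Landau levels gives
\[ G(\lambda)\equiv\int(\lambda-E)_+d\rho^b-\frac{\lambda^2}{4\pi}=\frac{b^2}\pi\,\vartheta(1-\vartheta), \]
where $\vartheta$ is the fractional part of $\lambda/2b$. From (22), $\cE[b]=\frac18\int_0^\infty\lambda^{-3/2}G\,d\lambda$. Also
\[ r(E)=\frac{(\mu^2-E)_+}{4\mu}+\frac18\int_0^{\mu^2}\lambda^{-3/2}(\lambda-E)_+d\lambda . \]
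Therefore
\[ \Omega[b]=-\frac{\mu^3}{12\pi}-\frac{G(\mu^2)}{4\mu}+\frac18\int_{\mu^2}^\infty\lambda^{-3/2}G\,d\lambda . \]
Since $0\le G\le b^2/4\pi$, we get $4\pi\Omega[b]\ge-(\frac13+\frac1{16})\mu^3>-0.396\mu^3$. This again lies above the minimum.

\section{Discussions}

Formula (24) extends the constant-field determinant to every smooth periodic magnetic field with non-zero quantized flux. The function $S$ is not known in closed form, but its positivity is enough to decide the question of [11] over a range of finite temperatures and densities.

For all $m$, $T$ and $b>0$, the constant field is the unique minimizer when $|\mu|\le0.198\Lambda$, and it is not a minimizer when $|\mu|\ge14\Lambda$. So $\Lambda$ is the correct scale throughout the parameter space. At $T=0$ and $b\ll m^2$, (31) and case (ii) show that optimality is first lost at $|\mu|=|m|+O(b/|m|)$. At $T=m=0$ it holds for $|\mu|\le0.3125\sqrt{2b}$ and fails for $|\mu|>0.624\sqrt{2b}$. We have not found the exact boundary, nor the minimizer beyond it.

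Adding a Maxwell energy preserves (29) and (31), because $\overline{B^2}\ge b^2$. The three domain results concern the determinant alone, and a sufficiently large Maxwell term removes the gain of those particular configurations.

Finally, the average over Bloch momenta was essential in (7). Our statements are about the infinite plane, and we make no claim for a finite torus with one fixed twist. Backgrounds with a space-dependent $A_\tau$ are also not covered.

\begin{thebibliography}{99}
\bibitem{1} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. 140 (1982) 372.
\bibitem{2} A. N. Redlich, Phys. Rev. D 29 (1984) 2366.
\bibitem{3} G. Dunne, K. Lee and C. Lu, Phys. Rev. Lett. 78 (1997) 3434.
\bibitem{4} S. Deser, L. Griguolo and D. Seminara, Phys. Rev. D 57 (1998) 7444, hep-th/9712066.
\bibitem{5} C. D. Fosco, G. L. Rossini and F. A. Schaposnik, Phys. Rev. Lett. 79 (1997) 1980.
\bibitem{6} S.-S. Feng, Z. Yao, D.-P. Zhao and D.-S. Zang, {\it (2+1)-dimensional fermion determinant in a constant background field at finite temperature and density}, arXiv preprint (August 1999).
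\bibitem{7} J. O. Andersen and T. Haugset, cond-mat/9410084.
\bibitem{8} V. Zeitlin, hep-th/9701100.
\bibitem{9} D. Brydges, J. Fr\"ohlich and E. Seiler, Ann. Phys. 121 (1979) 227.
\bibitem{10} M. P. Fry, hep-th/9606037.
\bibitem{11} D. Cangemi, E. D'Hoker and G. Dunne, Phys. Rev. D 51 (1995) R2513; Phys. Rev. D 52 (1995) R3163.
\bibitem{12} S. M. Chester and \'E. Dupuis, arXiv:2609.37795.
\bibitem{13} E. H. Lieb, Phys. Rev. Lett. 73 (1994) 2158.
\bibitem{14} Q. Zhang, arXiv:2612.30156.
\bibitem{15} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B 50 (1994) 7526.
\bibitem{16} P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B 74 (2006) 235443, cond-mat/0609617.
\bibitem{17} E. M. Harrell II and J. Stubbe, arXiv:0903.0563.
\bibitem{18} Y. Aharonov and A. Casher, Phys. Rev. A 19 (1979) 2461.
\bibitem{19} P. B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995).
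\bibitem{20} J. H. Condon, Phys. Rev. 145 (1966) 526.
\bibitem{21} B. Simon, {\it Functional Integration and Quantum Physics} (Academic Press, 1979).
\end{thebibliography}
\end{document}
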